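\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{maintheorem}[definition]{Main Theorem}
\newtheorem{question}[definition]{Question}
\newtheorem{remark}[definition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Span}{\operatorname{span}}

\begin{document}

\begin{center}
{\Large\bf Rationality and the Zhu algebra:\\[1mm] a counterexample and a homological criterion}
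\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We disprove Liu's conjecture that a strongly finitely generated vertex operator algebra with semisimple Zhu algebra is rational. It still fails if any fixed finite number of higher Zhu algebras are assumed semisimple. On the other hand, the simple quotient of such an algebra of CFT type is regular. We show that for this conclusion it suffices that the Zhu algebra be finite dimensional and of finite global dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

Zhu \cite{Zhu} attached to a vertex operator algebra $V$ an associative algebra $A(V)$, whose simple modules are the top levels of the irreducible admissible $V$-modules. Dong--Li--Mason \cite{DLM-An} extended it to a sequence $A_0(V)=A(V),A_1(V),\dots$ and proved that $V$ is rational if and only if every $A_n(V)$ is finite dimensional and semisimple. Usually only the first terms of this sequence can be computed, so one wants to know how much they determine. A long-standing conjecture, studied by Dong--Jiang \cite{DJ-Rat}, says that a simple $V$ is rational as soon as $A(V)$ is finite dimensional and semisimple.

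McRae \cite{McRae} proved this for $\N$-graded, self-contragredient, $C_2$-cofinite $V$. For simple strongly finitely generated $V$ of CFT type, it is proved in \cite{ZR} when the irreducible modules are $C_1$-cofinite. For such $V$, with no condition on modules, Dong--Gao--Ren--Zhu \cite{DGRZ} show that $\dim A(V)<\infty$ implies $C_2$-cofiniteness. The unitary case is due to Dong--Ren--Xu--Zhu \cite{DRXZ}.

Liu \cite[Theorem A.1]{Liu} proved, without assuming simplicity, that the trace functions of a strongly finitely generated $V$ of CFT type are modular invariant whenever $A(V)$ is semisimple. He then conjectured \cite[Section 1.1]{Liu} a positive answer to the following.

\begin{question}\label{q1}
Is every strongly finitely generated vertex operator algebra with semisimple Zhu algebra rational?
\end{question}

The answer is negative, and passing to higher Zhu algebras does not repair the conjecture.

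\begin{maintheorem}\label{thmA}
Let $N\geq0$. There are uncountably many pairwise non-isomorphic vertex operator algebras $V$, all with the same character, such that:

(i) $V$ is of CFT type, $C_2$-cofinite and strongly finitely generated;

(ii) $A_0(V),\dots,A_N(V)$ are finite dimensional and semisimple;

(iii) the one-point trace functions of the irreducible $V$-modules span an $SL_2(\Z)$-invariant space;

(iv) $V$ is not rational.
\end{maintheorem}

These algebras are not simple. Our second theorem shows that the simple quotient is always rational, and under a hypothesis weaker than semisimplicity. We write $\Rad A$ for the Jacobson radical of an algebra $A$, and $[A,A]$ for the linear span of its commutators.

\begin{maintheorem}\label{thmB}
Let $V$ be a vertex operator algebra with $\dim A(V)<\infty$. Suppose that $V$ is $C_2$-cofinite, or that $V$ is strongly finitely generated and of CFT type. If $A(V)$ has finite global dimension, or more generally if
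\begin{equation}\label{eq:cond}
\Rad A(V)\subseteq[A(V),A(V)],
\end{equation}
then every simple quotient of $V$ is regular.
\end{maintheorem}

For simple $V$ this gives a homological characterization of regularity.

\begin{corollary}\label{cor}
Let $V$ be simple with $\dim A(V)<\infty$. Suppose that $V$ is $C_2$-cofinite, or strongly finitely generated of CFT type. The following are equivalent.

(i) $V$ is regular.

(ii) $V$ is rational.

(iii) $A(V)$ is semisimple.

(iv) $A(V)$ has finite global dimension.

(v) Every symmetric linear function on $A(V)$ is a linear combination of irreducible characters.
\end{corollary}

For $V$ of CFT type, the equivalence of (i)--(iii) already follows by combining \cite{DGRZ} with \cite{ZR}. The additions here are conditions (iv) and (v). In the $C_2$-cofinite case we also allow negative weights and an arbitrary $V_0$.

We now outline the proofs. The counterexamples start from the even unimodular lattice $D_{8m}^+$. In its vertex operator algebra we set the product of any two vectors of the spinor sector equal to zero. The spinor fields then connect only $V_{D_{8m}}$-modules whose conformal weights differ by $m$, so they are invisible in the first $m$ degrees of every admissible module. Quotients of a tensor product of two such algebras give the continuous family.

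The proof of Main Theorem \ref{thmB} runs as follows, where $U$ is a simple quotient of $V$:
\[
\begin{array}{c}
A(V)\text{ has finite global dimension}\\
\Downarrow\\
\Rad A(U)\subseteq[A(U),A(U)]\\
\Downarrow\\
\text{every one-point function of $U$ is a combination of ordinary traces}\\
\Downarrow\\
U\text{ is regular.}
\end{array}
\]
The first step is a theorem of Lenzing \cite{Len}. The second adapts the leading coefficient argument of Zhu \cite{Zhu}, Dong--Li--Mason \cite{DLM-Mod} and Miyamoto \cite{Miy}; the route from the Zhu algebra to rationality through modular invariance is McRae's \cite{McRae}. The last step is the converse of Zhu's theorem proved by Wang--Yang \cite{WY}. That theorem and the theorem of \cite{DGRZ} are the deep inputs.

We do not settle the conjecture for simple vertex operator algebras that are not strongly finitely generated. Also, the maximal ideal is nilpotent in all our counterexamples, and we do not know whether this is forced. See Remark \ref{rem:open}.

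Section \ref{sec2} collects the definitions and the results that we quote. Section \ref{sec3} proves Main Theorem \ref{thmA}. Section \ref{sec4} derives modular invariance from \eqref{eq:cond}. Section \ref{sec5} proves Main Theorem \ref{thmB} and discusses the maximal ideal.

\section{Preliminaries}\label{sec2}

We work over $\C$ and write $\N=\{0,1,2,\dots\}$.

\subsection{Vertex operator algebras and modules}

We follow \cite{LL}. A vertex operator algebra $V=\bigoplus_{n\in\Z}V_n$ has $\dim V_n<\infty$ for all $n$ and $V_n=0$ for $n\ll0$. We write $Y(v,z)=\sum_nv_nz^{-n-1}$, and denote the conformal vector by $\omega$ and the central charge by $c$. For homogeneous $v$ put
\[
o_j(v)=v_{\wt v-1-j},\qquad o(v)=o_0(v),
\]
and extend linearly. Then $[L(0),o_j(v)]=j\,o_j(v)$.

\begin{definition}
(i) A weak $V$-module $M$ is \emph{admissible} if $M=\bigoplus_{k\in\N}M(k)$ and $o_j(v)M(k)\subseteq M(k+j)$ for all $v,j,k$. We allow $M(0)=0$.

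(ii) $V$ is \emph{rational} if all admissible modules are completely reducible. It is \emph{regular} if all weak modules are direct sums of irreducible ordinary modules.

(iii) $V$ is of \emph{CFT type} if $V_0=\C\one$ and $V_n=0$ for $n<0$.

(iv) A module $M$ is \emph{$C_2$-cofinite} if $C_2(M)=\Span\{v_{-2}w\mid v\in V,\ w\in M\}$ has finite codimension.

(v) $V$ is \emph{strongly finitely generated} if it is spanned by the vectors $a^1_{-n_1}\cdots a^k_{-n_k}\one$, where $n_i\geq1$ and the $a^i$ lie in a fixed finite set.
\end{definition}

A $C_2$-cofinite $V$ of CFT type is strongly finitely generated \cite{GN}, and its irreducible modules are $C_2$-cofinite \cite{ABD}. If $V$ is of CFT type, every proper ideal lies in $\bigoplus_{n>0}V_n$, so there is a unique maximal ideal. In particular $V$ is an indecomposable module, and it cannot be rational unless it is simple.

For an ideal $J$ and a weak module $M$, let $J\cdot M$ be the span of the vectors $a_nw$ with $a\in J$, $w\in M$, $n\in\Z$. It is a submodule. Put $J^1=J$ and $J^{l+1}=J\cdot J^l$, and call $J$ \emph{nilpotent} if $J^l=0$ for some $l$.

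\begin{lemma}\label{lem:nil}
A nilpotent ideal acts as zero on every irreducible module.
\end{lemma}
\begin{proof}
By weak associativity, $a_pb_qw$ is a linear combination of vectors $(a_ib)_jw$. Hence $J\cdot(J^l\cdot M)\subseteq J^{l+1}\cdot M$. If $M$ is irreducible and $J\cdot M\neq0$, induction gives $J^l\cdot M=M$ for all $l$, so $J$ is not nilpotent.
\end{proof}

\subsection{Zhu algebras}

For $n\in\N$, let $O_n(V)$ be spanned by the vectors $(L(-1)+L(0))u$ and
\[
\Res_zY(u,z)v\,\frac{(1+z)^{\wt u+n}}{z^{2n+2}},
\]
where $u,v\in V$ and $u$ is homogeneous. The quotient $A_n(V)=V/O_n(V)$ is an associative algebra \cite{DLM-An}, in which the product of the classes of $u$ and $v$ is the class of a linear combination of the $u_iv$. For $n=0$ the displayed vector is denoted by $u\circ v$, the product is
\[
u*v=\Res_zY(u,z)v\,\frac{(1+z)^{\wt u}}{z},
\]
and we write $A(V)=V/O(V)$. The class $[\omega]$ is central. If $J$ is an ideal of $V$, then
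\begin{equation}\label{eq:quot}
A_n(V/J)=V/(O_n(V)+J).
\end{equation}

\begin{proposition}\cite{Zhu,DLM-An,DJ-Bim}\label{prop:zhu}
(i) For an admissible module $M$ and $k\leq n$, the map $v\mapsto o(v)$ makes $M(k)$ an $A_n(V)$-module.

(ii) There is an admissible module $M$ such that $M(n)$ is the left regular $A_n(V)$-module. Hence $v\in O_n(V)$ if $o(v)M(n)=0$ for every admissible $M$.

(iii) Taking top levels is a bijection from irreducible admissible $V$-modules to simple $A(V)$-modules.

(iv) If $V$ is rational, every $A_n(V)$ is finite dimensional and semisimple.
\end{proposition}

For (ii) see also \cite{He}.

\begin{theorem}\cite[Theorem 1]{DGRZ}\label{thm:DGRZ}
A simple, strongly finitely generated vertex operator algebra $V$ of CFT type is $C_2$-cofinite if and only if $\dim A(V)<\infty$.
\end{theorem}

\subsection{One-point functions}

Let $q=e^{2\pi i\tau}$ with $\tau\in\Hh$, and let $B_{2k}$ be the Bernoulli numbers. Put
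\[
E_{2k}(\tau)=e_{2k}+\frac{2}{(2k-1)!}\sum_{n\geq1}\frac{n^{2k-1}q^n}{1-q^n},\qquad e_{2k}=-\frac{B_{2k}}{(2k)!}.
\]
Zhu's second vertex operator is
\[
Y[u,z]=Y(e^{zL(0)}u,e^z-1)=\sum_nu[n]z^{-n-1}.
\]
Its conformal vector is $\widetilde\omega=\omega-\frac{c}{24}\one$, and we write $L[n]=\widetilde\omega[n+1]$.

\begin{definition}\cite{Zhu,DLM-Mod}
The space $\mathcal B(V)$ of \emph{one-point functions} consists of the maps $F:V\times\Hh\to\C$, linear in the first variable and holomorphic in the second, such that for all $u,v\in V$,
\begin{align}
&F(u[0]v,\tau)=0,\label{eq:B1}\\
&F(u[-2]v,\tau)+\sum_{k\geq2}(2k-1)E_{2k}(\tau)F(u[2k-2]v,\tau)=0,\label{eq:B2}\\
&F(L[-2]v,\tau)-\sum_{k\geq1}E_{2k}(\tau)F(L[2k-2]v,\tau)=\frac1{2\pi i}\frac{d}{d\tau}F(v,\tau).\label{eq:B3}
\end{align}
\end{definition}

For an irreducible ordinary module $M$, let $h_M$ be its conformal weight and $M_{h_M}$ its top level, and put
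\[
Z_M(v,\tau)=\tr_Mo(v)q^{L(0)-c/24}.
\]

\begin{theorem}\cite[Sections 5, 6 and 8]{DLM-Mod}\label{thm:DLM}
Let $V$ be $C_2$-cofinite.

(i) The group $SL_2(\Z)$ acts on $\mathcal B(V)$. For $\gamma$ with bottom row $(\gamma_{21},\gamma_{22})$ and $L[0]v=kv$, the action is
\[
(F|\gamma)(v,\tau)=(\gamma_{21}\tau+\gamma_{22})^{-k}F(v,\gamma\tau).
\]

(ii) $Z_M\in\mathcal B(V)$ for every irreducible ordinary module $M$.

(iii) Each $F\in\mathcal B(V)$ has an expansion
\begin{equation}\label{eq:exp}
F(v,\tau)=\sum_{i=1}^l\sum_{n\geq0}a_{i,n}(v,\tau)\,q^{\lambda_i+n}.
\end{equation}
Here $\lambda_1,\dots,\lambda_l$ are distinct modulo $\Z$ and independent of $v$, and the $a_{i,n}(v,\tau)$ are polynomials in $\tau$ of uniformly bounded degree.
\end{theorem}

The uniformity in $v$ holds because $V\otimes\C[E_4,E_6]$, modulo the relations \eqref{eq:B1} and \eqref{eq:B2}, is a finitely generated $\C[E_4,E_6]$-module \cite[Section 5]{DLM-Mod}. The coefficients in an expansion of the form \eqref{eq:exp} are unique. They are therefore linear in $v$, and \eqref{eq:B1}--\eqref{eq:B3} can be read coefficientwise.

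\begin{theorem}\cite[Corollary 1.3, Sections 3.2 and 5.2]{WY}\label{thm:WY}
Let $V$ be simple and $C_2$-cofinite, with no further condition on its grading. Then $V$ has finitely many irreducible admissible modules, and all of them are ordinary. If their trace functions $Z_M$ span an $SL_2(\Z)$-invariant space, then $V$ is regular.
\end{theorem}

The trace functions in \cite{WY} are written in geometric coordinates. They differ from the $Z_M$ by an invertible linear change of the insertion, which does not affect the invariance of their span.

\section{Irrational algebras with semisimple Zhu algebras}\label{sec3}

We first construct a square-zero extension of a lattice vertex operator algebra and determine which of its Zhu algebras are semisimple. We then use two copies of it to obtain a continuous family.

\subsection{A square-zero extension}

Fix $m\geq1$. Let $L$ be the root lattice $D_{8m}$, let $\mathfrak h=\C\otimes_\Z L$, and let $U=V_L$. This vertex operator algebra is simple, regular, $C_2$-cofinite and of CFT type, and its irreducible modules are the $V_\gamma$ with $\gamma\in L^*/L$ \cite{Dong,DLM-Reg,DLM-Mod}. We have
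\[
L^*/L=\{0,\mathsf v,\mathsf s,\mathsf c\}\cong(\Z/2\Z)^2,\qquad \mathsf s=(\tfrac12,\dots,\tfrac12)+L,
\]
and the conformal weights are
\[
h_0=0,\qquad h_{\mathsf v}=\tfrac12,\qquad h_{\mathsf s}=h_{\mathsf c}=m.
\]
Since $\mathsf v+\mathsf s=\mathsf c$, it follows that
\begin{equation}\label{eq:gap}
h_{\gamma+\mathsf s}-h_\gamma\in\{\pm m,\ \pm(m-\tfrac12)\}\qquad\text{for all }\gamma\in L^*/L.
\end{equation}

The weights of $X=V_{\mathsf s}$ lie in $m+\N$. For $d\geq1$ define
\[
V^{(d)}=U\oplus(X\otimes\C^d),
\]
with vertex operators
\begin{equation}\label{eq:sq}
Y(u+x,z)(u'+x')=Y_U(u,z)u'+Y_X(u,z)x'+e^{zL(-1)}Y_X(u',-z)x
\end{equation}
for $u,u'\in U$ and $x,x'\in X\otimes\C^d$. This is the standard extension of a vertex operator algebra by an integrally graded module \cite[Section 4.8]{LL}. It is a vertex operator algebra of CFT type with the same conformal vector as $U$, and $X\otimes\C^d$ is an ideal with square zero.

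For an admissible $U$-module $M$ and $\gamma\in L^*/L$, let $M^\gamma$ be the sum of the $\mathfrak h$-weight spaces of $M$ with weights in $\gamma$.

\begin{lemma}\label{lem:weights}
We have $M(k)=\bigoplus_\gamma M^\gamma(k)$, where $M^\gamma(k)=M^\gamma\cap M(k)$. The operator $L(0)$ is diagonalizable on $M^\gamma(k)$, with eigenvalues in $\{h_\gamma,h_\gamma+1,\dots,h_\gamma+k\}$.
\end{lemma}
\begin{proof}
By regularity, $M=\bigoplus_\gamma M^\gamma$ and $M^\gamma$ is a direct sum of copies of $V_\gamma$. The zero modes of $\mathfrak h$ and the operator $L(0)$ commute, are diagonalizable, and preserve $M(k)$. So only the upper bound on the eigenvalues needs proof.

Let $0\neq w\in M^\gamma(k)$ have weight $h_\gamma+j$. Choose a module map $\pi:M^\gamma\to V_\gamma$ with $\pi(w)\neq0$. Since $V_\gamma$ is irreducible, some product $P$ of modes of homogeneous vectors sends $\pi(w)$ to a nonzero vector of weight $h_\gamma$. Then $P$ has degree $-j$, and $0\neq Pw\in M(k-j)$. Hence $j\leq k$.
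\end{proof}

\begin{lemma}\label{lem:vanish}
Let $M$ be an admissible $V^{(d)}$-module and $x\in X\otimes\C^d$. If $0\leq k,l<m$, then
\[
o_{l-k}(x)M(k)=0.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:weights}, it suffices to consider $w\in M^\gamma(k)$ of weight $h_\gamma+i$ with $0\leq i\leq k$. The $\mathfrak h$-weights of $X$ lie in $\mathsf s$. Hence $o_{l-k}(x)w$ lies in $M^{\gamma+\mathsf s}(l)$, and it has weight $h_\gamma+i+l-k$.

Suppose this vector is nonzero. By Lemma \ref{lem:weights} again, its weight is $h_{\gamma+\mathsf s}+j$ for some $0\leq j\leq l$. Therefore
\[
h_{\gamma+\mathsf s}-h_\gamma=(l-j)-(k-i).
\]
The right side is an integer of absolute value at most $\max\{k,l\}<m$. This contradicts \eqref{eq:gap}.
\end{proof}

\begin{proposition}\label{prop:single}
If $n<m$, then $A_n(V^{(d)})\cong A_n(U)$, so it is finite dimensional and semisimple. If $n\geq m$, then $A_n(V^{(d)})$ is not semisimple.
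\end{proposition}
\begin{proof}
(i) Let $n<m$. Lemma \ref{lem:vanish} with $k=l=n$ and Proposition \ref{prop:zhu}(ii) give $X\otimes\C^d\subseteq O_n(V^{(d)})$. Now apply \eqref{eq:quot} and Proposition \ref{prop:zhu}(iv).

(ii) Let $n\geq m$. Put $\lambda=(\frac12,\dots,\frac12)$, so that $(\lambda,\lambda)=2m$. Take $0\neq\xi\in\C^d$ and set
\[
x=e^\lambda\otimes\xi,\qquad u=\lambda(-1)^m\one\in U_m.
\]
The vector $x$ has the lowest weight $m$ in $X\otimes\C^d$, so $u_jx=0$ for $j\geq m$. Taking the coefficient of $z^{-m}$ in \eqref{eq:sq}, we get
\[
o(x)u=(-1)^mo(u)x=(-2m)^mx\neq0.
\]
By Proposition \ref{prop:zhu}(i), applied to the adjoint module, $x\notin O_n(V^{(d)})$. Thus the image of $X\otimes\C^d$ in $A_n(V^{(d)})$ is a nonzero ideal with square zero.
\end{proof}

\begin{remark}
The case $m=d=1$ already answers Question \ref{q1}. This algebra is a contraction of $V_{E_8}$ and has the same character. Its weight one Lie algebra is $\mathfrak{so}_{16}\ltimes\C^{128}$, and
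\[
A(V^{(1)})\cong\C\oplus M_{16}(\C)\oplus M_{128}(\C)\oplus M_{128}(\C).
\]
\end{remark}

\subsection{A continuous family}

Let $W=V^{(3)}\otimes V^{(3)}$. As a module for $U\otimes U$,
\[
W=(U\otimes U)\oplus(X_1\otimes\C^3)\oplus(X_2\otimes\C^3)\oplus(X_{12}\otimes\C^3\otimes\C^3),
\]
where $X_1=X\otimes U$, $X_2=U\otimes X$ and $X_{12}=X\otimes X$ are pairwise inequivalent irreducible modules. The last three summands form the maximal ideal $J$ of $W$. Since $(x\otimes\one)_{-1}(\one\otimes y)=x\otimes y$, we have
\[
J^2=X_{12}\otimes\C^3\otimes\C^3,\qquad J^3=0.
\]
Hence $X_{12}\otimes K$ is an ideal for every subspace $K\subseteq\C^3\otimes\C^3$. Put
\[
W_K=W/(X_{12}\otimes K),
\]
and let $J_K$ be the image of $J$ in $W_K$.

\begin{proposition}\label{prop:family}
For $n<m$ and every $K$, we have $A_n(W_K)\cong A_n(U\otimes U)$.
\end{proposition}
\begin{proof}
By \eqref{eq:quot}, it suffices to prove $J\subseteq O_n(W)$. Let $M$ be an admissible $W$-module. With the same grading it is admissible for each tensor factor, so Lemma \ref{lem:vanish} applies to both factors. The modes of the two factors commute.

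For $x\in X\otimes\C^3$ and $y\in V^{(3)}$, we can therefore write
\[
o(x\otimes y)=\sum_{j\leq0}o_{-j}(\one\otimes y)\,o_j(x\otimes\one)+\sum_{j>0}o_j(x\otimes\one)\,o_{-j}(\one\otimes y).
\]
Apply this to $M(n)$. Only terms with $|j|\leq n$ can contribute. In the first sum, the mode of $x\otimes\one$ maps $M(n)$ to $M(n+j)$. In the second, it maps $M(n-j)$ to $M(n)$. All these degrees are less than $m$, so every term vanishes by Lemma \ref{lem:vanish}.

By symmetry, $o(y\otimes x)M(n)=0$ as well. The vectors $x\otimes y$ and $y\otimes x$ span $J$, so Proposition \ref{prop:zhu}(ii) gives $J\subseteq O_n(W)$.
\end{proof}

Let $G$ be the group of linear transformations of $\C^3\otimes\C^3$ generated by $GL_3\times GL_3$ and the interchange of the two factors.

\begin{lemma}\label{lem:iso}
If $W_K\cong W_{K'}$, then $K$ and $K'$ lie in the same $G$-orbit.
\end{lemma}
\begin{proof}
(i) Since $J_K^3=0$, the products $a_nb$ induce bilinear maps from $J_K/J_K^2\times J_K/J_K^2$ to $J_K^2$. For $a\in X_1$, $b\in X_2$ and $\xi,\eta\in\C^3$, they have the form
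\[
(a\otimes\xi)_n(b\otimes\eta)=\mu_n(a,b)\otimes(\xi\otimes\eta+K),
\]
where $\mu_n(a,b)\in X_{12}$ and $\mu_{-1}\neq0$. Consequently
\begin{equation}\label{eq:K}
\sum_i\xi_i\otimes\eta_i\in K\iff\sum_i(a\otimes\xi_i)_n(b\otimes\eta_i)=0\ \text{ for all }a,b,n.
\end{equation}
The same description of $K$ holds with the order of the two vectors in the product reversed.

(ii) An isomorphism $f:W_K\to W_{K'}$ sends $J_K$ to $J_{K'}$. It induces an automorphism $\sigma$ of $U\otimes U$, and a module isomorphism $J_K/J_K^2\to J_{K'}/J_{K'}^2$ twisted by $\sigma$. The latter preserves or interchanges the two isotypic components.

By Schur's lemma, on $X_i\otimes\C^3$ it has the form $\alpha_i\otimes g_i$, where $\alpha_i$ is a bijection from $X_i$ onto $X_1$ or $X_2$, and $g_i\in GL_3$. Now \eqref{eq:K} shows that $K'$ is $(g_1\otimes g_2)K$ or its image under the interchange.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{thmA}]
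Take $m=N+1$ and consider the algebras $W_K$ with $\dim K=6$. They all have the same character.

(i) Each $W_K$ is of CFT type. It is a finite direct sum of irreducible modules for the lattice vertex operator algebra $U\otimes U$, and these modules are $C_2$-cofinite. Hence $W_K$ is $C_2$-cofinite, and therefore strongly finitely generated.

(ii) This follows from Proposition \ref{prop:family} and the rationality of $U\otimes U$.

(iii) By Lemma \ref{lem:nil}, the irreducible $W_K$-modules are those of $W_K/J_K=U\otimes U$. Their trace functions are pulled back along the quotient map, so Zhu's theorem \cite{Zhu} for $U\otimes U$ gives the invariance.

(iv) $W_K$ is of CFT type and not simple, so it is not rational.

Finally, the six-dimensional subspaces of $\C^9$ form an irreducible variety of dimension $18$. Scalar matrices act trivially on it, so each $G$-orbit has dimension at most $16$. Countably many such orbits cannot cover it. By Lemma \ref{lem:iso}, the $W_K$ fall into uncountably many isomorphism classes.
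\end{proof}

\begin{remark}
Properties (i), (iii) and (iv) also show that simplicity cannot be omitted from Theorem \ref{thm:WY}.
\end{remark}

\section{Symmetric functions and modular invariance}\label{sec4}

We first record some properties of condition \eqref{eq:cond} for finite-dimensional algebras. We then show that it excludes every one-point function other than the combinations of ordinary traces.

\subsection{A condition on the radical}

A linear function on an algebra $A$ is \emph{symmetric} if it vanishes on $[A,A]$.

\begin{lemma}\label{lem:alg}
Let $A$ be a finite-dimensional algebra.

(i) $\Rad A\subseteq[A,A]$ if and only if every symmetric linear function on $A$ is a linear combination of irreducible characters.

(ii) This property passes to every quotient algebra of $A$.

(iii) It holds if $A$ has finite global dimension.

(iv) It holds if $A$ has a Lie subalgebra $\mathfrak g$ whose adjoint action on $A$ is completely reducible and whose centralizer $A^{\mathfrak g}$ is a semisimple algebra.
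\end{lemma}
\begin{proof}
(i) The inclusion says that every symmetric function factors through $A/\Rad A$. This is a product of matrix algebras, and its symmetric functions are spanned by the traces on the factors.

(ii) A surjection of finite-dimensional algebras maps the radical onto the radical, and maps commutators to commutators.

(iii) This is Lenzing's theorem \cite{Len}; we recall the argument. All finite-dimensional right $A$-modules have finite projective resolutions. Their endomorphisms therefore have Hattori--Stallings traces in $A/[A,A]$, which are additive on short exact sequences. For $a\in\Rad A$, left multiplication by $a$ on $A$ has trace $a+[A,A]$. It preserves the filtration by powers of $\Rad A$ and induces zero on the successive quotients, so its trace is zero.

(iv) The radical $R$ is a $\mathfrak g$-submodule of $A$, so $R=R^{\mathfrak g}\oplus[\mathfrak g,R]$. The first summand is a nilpotent ideal of $A^{\mathfrak g}$, and hence is zero.
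\end{proof}

\subsection{Leading coefficients}

Let $V$ be simple and $C_2$-cofinite, so that $A(V)$ is finite dimensional. For $0\neq F\in\mathcal B(V)$, we normalize \eqref{eq:exp} so that no $a_{i,0}$ is identically zero. We then call $\lambda_i$ a \emph{leading exponent} of $F$, and $a_{i,0}$ its \emph{leading coefficient}.

\begin{lemma}\label{lem:lead}
Let $\lambda$ be a leading exponent of $F$, with leading coefficient $a$. Then $a$ defines a linear map $A(V)\to\C[\tau]$ which vanishes on commutators, and
\begin{equation}\label{eq:lead}
a(\omega*v,\tau)=\Bigl(\lambda+\frac c{24}+\frac1{2\pi i}\frac d{d\tau}\Bigr)a(v,\tau).
\end{equation}
\end{lemma}
\begin{proof}
(i) We have
\[
\frac{e^z}{e^z-1}=\frac1z+\frac12-\sum_{k\geq1}e_{2k}z^{2k-1},\qquad
\frac{e^z}{(e^z-1)^2}=\frac1{z^2}+\sum_{k\geq1}(2k-1)e_{2k}z^{2k-2}.
\]
Substituting $e^z-1$ for the variable in the residues defining $u*v$ and $u\circ v$ gives
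\begin{align}
u*v&=u[-1]v+\tfrac12u[0]v-\sum_{k\geq1}e_{2k}\,u[2k-1]v,\label{eq:star}\\
u\circ v&=u[-2]v+\sum_{k\geq1}(2k-1)e_{2k}\,u[2k-2]v.\label{eq:circ}
\end{align}
The same substitution in Zhu's commutator formula \cite{Zhu} gives
\begin{equation}\label{eq:comm}
u*v-v*u\equiv\Res_zY(u,z)v\,(1+z)^{\wt u-1}=u[0]v\pmod{O(V)}.
\end{equation}

(ii) No power $q^{\lambda-n}$ with $n$ a positive integer occurs in $F$. So the coefficients of $q^\lambda$ in \eqref{eq:B1}--\eqref{eq:B3} involve only $a$ and the constant terms $e_{2k}$.

By \eqref{eq:B1}, \eqref{eq:B2} and \eqref{eq:circ}, the map $a$ vanishes on all $u[0]v$ and all $u\circ v$. The vectors $u\circ v$ span $O(V)$, because $u\circ\one=(L(-1)+L(0))u$. Hence $a$ descends to $A(V)$, and by \eqref{eq:comm} it vanishes on commutators.

(iii) Take $u=\widetilde\omega$ in \eqref{eq:star}. Since $a(\widetilde\omega[0]v,\tau)=0$, the coefficient of $q^\lambda$ on the left side of \eqref{eq:B3} is $a(\widetilde\omega*v,\tau)$. On the right side it is $(\lambda+\frac1{2\pi i}\frac d{d\tau})a(v,\tau)$. This proves \eqref{eq:lead}.
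\end{proof}

\begin{proposition}\label{prop:span}
Let $V$ be simple and $C_2$-cofinite, and assume \eqref{eq:cond}. Then $\mathcal B(V)$ is spanned by the trace functions $Z_M$ of the irreducible $V$-modules.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:WY}, there are finitely many irreducible admissible modules $M$, all ordinary. By Proposition \ref{prop:zhu}(iii), the irreducible characters of $A(V)$ are the functions
\[
\chi_M(v)=\tr_{M_{h_M}}o(v).
\]
They are linearly independent and satisfy $\chi_M(\omega*v)=h_M\chi_M(v)$.

(i) Let $0\neq F\in\mathcal B(V)$, and let $\lambda$ be a leading exponent with leading coefficient $a$. Apply Lemmas \ref{lem:lead} and \ref{lem:alg}(i) to the coefficient of each power of $\tau$. We obtain polynomials $p_M$ such that
\[
a(v,\tau)=\sum_Mp_M(\tau)\chi_M(v).
\]
Substitution in \eqref{eq:lead} gives
\[
\frac1{2\pi i}\,p_M'(\tau)=\Bigl(h_M-\frac c{24}-\lambda\Bigr)p_M(\tau)\qquad\text{for every }M.
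\]
A nonzero polynomial can satisfy this only if it is constant and $h_M-c/24=\lambda$. Hence
\begin{equation}\label{eq:const}
a=\sum_{M:\ h_M-c/24=\lambda}p_M\chi_M,\qquad p_M\in\C,
\end{equation}
and at least one module occurs in the sum.

(ii) Let $\nu(F)$ be the number of irreducible modules $M$ such that $h_M-c/24\in\lambda_i+\N$ for some leading exponent $\lambda_i$ of $F$, and put $\nu(0)=0$. By (i), $\nu(F)=0$ only when $F=0$. We argue by induction on $\nu(F)$.

For $F\neq0$, use the constants in \eqref{eq:const} to define
\[
F_1=F-\sum_{M:\ h_M-c/24=\lambda}p_MZ_M.
\]
By Theorem \ref{thm:DLM}(ii), $F_1\in\mathcal B(V)$. Its terms with exponents outside $\lambda+\Z$ are those of $F$, and its remaining exponents lie in $\lambda+1+\N$. The modules with $h_M-c/24=\lambda$ are counted by $\nu(F)$ but not by $\nu(F_1)$, so $\nu(F_1)<\nu(F)$. By induction $F_1$ is a combination of the $Z_M$, and then so is $F$.
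\end{proof}

\section{Rationality of the simple quotient}\label{sec5}

We now prove the positive results and describe what they imply for the algebras in Question \ref{q1}.

\subsection{Main Theorem}

\begin{proof}[Proof of Main Theorem \ref{thmB}]
By Lemma \ref{lem:alg}(iii), we may assume \eqref{eq:cond}. Let $U$ be a simple quotient of $V$. By \eqref{eq:quot}, $A(U)$ is a quotient of $A(V)$. So it is finite dimensional, and it satisfies \eqref{eq:cond} by Lemma \ref{lem:alg}(ii).

If $V$ is $C_2$-cofinite, then so is $U$. Otherwise $U$ is simple, strongly finitely generated and of CFT type, and it is $C_2$-cofinite by Theorem \ref{thm:DGRZ}.

By Proposition \ref{prop:span}, the trace functions of the irreducible $U$-modules span $\mathcal B(U)$. This space is $SL_2(\Z)$-invariant by Theorem \ref{thm:DLM}(i). Theorem \ref{thm:WY} shows that $U$ is regular.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
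The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are immediate, and (ii)$\Rightarrow$(iii) is Proposition \ref{prop:zhu}(iv). Lemma \ref{lem:alg} gives (iv)$\Rightarrow$(v) and shows that (v) is equivalent to \eqref{eq:cond}. Main Theorem \ref{thmB} then gives (v)$\Rightarrow$(i).
\end{proof}

By Lemma \ref{lem:alg}(iv), it is enough to test semisimplicity on a subalgebra of invariants.

\begin{corollary}
Let $V$ be as in Corollary \ref{cor} and of CFT type, and let $\mathfrak g$ be a semisimple Lie subalgebra of $V_1$. If the centralizer of the image of $\mathfrak g$ in $A(V)$ is semisimple, then $V$ is regular.
\end{corollary}
\begin{proof}
By \eqref{eq:comm}, the map $\mathfrak g\to A(V)$ is a Lie algebra homomorphism. The resulting adjoint action is completely reducible by Weyl's theorem. Apply Lemma \ref{lem:alg}(iv) and Main Theorem \ref{thmB}.
\end{proof}

\subsection{The maximal ideal}

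\begin{proposition}\label{prop:max}
Let $V$ be strongly finitely generated and of CFT type, with $A(V)$ finite dimensional and semisimple. Let $J$ be the maximal ideal of $V$. Then $V/J$ is regular, and $V$ is rational if and only if $J=0$. Moreover, $J$ is nilpotent if and only if $A(V)\to A(V/J)$ is an isomorphism. In that case $V$ is $C_2$-cofinite.
\end{proposition}
\begin{proof}
(i) Main Theorem \ref{thmB} shows that $V/J$ is regular. A rational algebra of CFT type is simple, so $V$ is rational exactly when $J=0$.

(ii) Suppose $J$ is nilpotent. By Lemma \ref{lem:nil} and Proposition \ref{prop:zhu}(iii), its image in $A(V)$ annihilates all simple modules. By semisimplicity the image is zero, so $A(V)\cong A(V/J)$ by \eqref{eq:quot}.

(iii) Let $h$ be the largest integer eigenvalue of $[\omega]$ on $A(V)$. The lowest weight space of a nonzero subquotient of the module $V$ is an $A(V)$-module, so its weight is at most $h$. Hence $V$ has a composition series, of length $l\leq\sum_{n\leq h}\dim V_n$.

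Suppose that $J$ has zero image in $A(V)$. By Proposition \ref{prop:zhu}(iii), applied to $V$ and to $V/J$, every irreducible admissible $V$-module is a $V/J$-module. So $J$ annihilates each composition factor, and $J^l=0$.

These factors are irreducible modules for $V/J$, which is $C_2$-cofinite by Theorem \ref{thm:DGRZ}. They are therefore $C_2$-cofinite. Since $M\mapsto M/C_2(M)$ is right exact, $V$ is $C_2$-cofinite.
\end{proof}

\begin{remark}\label{rem:open}
Main Theorem \ref{thmA} shows that $J$ can be nonzero and nilpotent in Proposition \ref{prop:max}. We have not been able to decide whether $J$ must always be nilpotent. If it is, then every counterexample of CFT type to Liu's conjecture is a nilpotent extension of a regular vertex operator algebra.
\end{remark}

\end{document}
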